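\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\nrm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Iso}{Iso}

\title{A short proof of the Fra\"iss\'e property of $L_p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ferenczi, Lopez-Abad, Mbombo and Todorcevic proved that $L_p(0,1)$ is a
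Fra\"iss\'e Banach space for $1\le p<\infty$, $p\neq 4,6,8,\dots$. We give a
short, self-contained proof that treats real and complex scalars together. It
combines the binomial series and the Stone--Weierstrass theorem on projective
space with an explicit rearrangement of intervals. Neither the
equimeasurability theorem of Plotkin and Rudin nor Lusky's homogeneity theorem
is assumed, and no convergence of measures is involved.
\end{abstract}

\maketitle

\section{Introduction}

The isometry group of $L_p(0,1)$ has dense orbits on the unit sphere, as
A.~Pe\l czy\'nski and S.~Rolewicz showed in \cite{PelRol}. A multidimensional
version was deduced by W.~Lusky \cite{Lu} from the \emph{equimeasurability
theorem} of A.~I.~Plotkin \cite{Plo} and W.~Rudin \cite{Ru}: if
$p\neq 4,6,8,\dots$, then a surjective isometry carries any isometric embedding
of a finite dimensional space into $L_p(0,1)$ as close as we wish to any other.
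For the excluded exponents this is false. V.~Ferenczi, J.~Lopez-Abad,
B.~Mbombo and S.~Todorcevic \cite[Theorem 4.1]{FLMT} strengthened Lusky's
theorem by allowing the embeddings a small distortion, which depends only on
$p$, the dimension and the admitted error. In their terminology, these spaces
are \emph{Fra\"iss\'e}.

We know of three proofs, all resting on the Plotkin--Rudin theorem. The one in
\cite{FLMT} develops approximate versions of equimeasurability and of the
preservation of full supports, and obtains uniformity from Banach--Mazur
compactness. V.~Ferenczi and M.~A.~Rinc\'on-Villamizar \cite{FeRi}, following
an observation of I.~Ben Yaacov, combine Lusky's theorem with the
$\omega$-categoricity of $L_p(0,1)$. Closest to the present note is the
argument of R.~Xie and X.~Zhao \cite[Section 3]{XiZh} for $1<p<2$. They
represent tuples of functions by measures on projective space, derive the
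injectivity of the cosine transform from the Plotkin--Rudin theorem, and
conclude by Wasserstein compactness, a coupling and Lusky's theorem. They also
obtain a computable modulus, a question we do not consider.

Our proof consists of two elementary facts about a $k$-tuple $F$ of functions
in $L_p(0,1)$. First, every continuous function on the projective space of
$\F^k$ is uniformly close to a linear combination of functions
$|\ip{\cdot}{a}|^p$. Hence the norms of the linear combinations of $F$
determine, approximately, how much of the mass $|F|^p$ lies near each of
finitely many given directions. Second, by cutting, stretching and permuting
intervals one moves $F$ close to a \emph{normal form} that depends only on
those masses. Two tuples with nearly the same norms thus have nearly the same
normal form, and this is the theorem. Beyond basic integration theory and
linear algebra, we use only the Stone--Weierstrass theorem and the existence of
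Auerbach bases.

The first fact is known. For real scalars it is a theorem of A.~Neyman
\cite{Ne}, and in general it is dual to the injectivity of the cosine
transform. M.~de la Salle \cite{dlS} works systematically with continuous
functions and measures on projective space, and recovers in that setting
C.~D.~Hardin's form \cite{Har} of the equimeasurability theorem. We prove the
fact in a few lines from two classical devices, and claim no priority for doing
so: the averaging trick of J.~Marcinkiewicz and A.~Zygmund \cite{MaZy}, and the
extraction of moments from a binomial expansion, as in F.~Forelli \cite{Fo}.
Discretizing a tuple according to its values is also an old idea; see
\cite{PelRos} and \cite[Section 4]{FLMT}. The simplification comes from doing
this with one continuous partition of unity on projective space, fixed before
the tuple is given. Projective space is compact, so there are no tails to
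estimate. The partition is continuous, so the first fact applies to it
directly. It does not depend on the tuple, so uniformity is automatic.

In \S\ref{sec:def} we recall the definition and settle the case $p=2$. Section
\ref{sec:main} states the theorem and the two facts. The theorem is deduced
from them in \S\ref{sec:proof}, and they are proved in \S\ref{sec:density} and
\S\ref{sec:normal}.

\section{Fra\"iss\'e Banach spaces}\label{sec:def}

The scalar field $\F$ is $\mathbb R$ or $\mathbb C$, and $L_p$ stands for
$L_p(0,1)$ with Lebesgue measure $\lambda$. For a Banach space $E$, let
$\Iso(E)$ be its group of surjective linear isometries. For a normed space $X$
and $\delta\ge0$, let $\Emb_\delta(X,E)$ be the set of linear maps
$\gamma:X\to E$ such that
\[
(1+\delta)^{-1}\nrm{x}\le\nrm{\gamma x}\le(1+\delta)\nrm{x}\qquad(x\in X).
\]

\begin{definition}[\cite{FLMT}]
An infinite dimensional Banach space $E$ is \emph{Fra\"iss\'e} if each
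$k\ge1$ and $\eps>0$ admit a $\delta>0$ with the following property: whenever
$X\subseteq E$ has dimension $k$ and $\gamma,\eta\in\Emb_\delta(X,E)$, some
$T\in\Iso(E)$ satisfies $\nrm{T\gamma-\eta}<\eps$.
\end{definition}

\begin{example}\label{ex:hilbert}
The space $L_2$ is Fra\"iss\'e.
\end{example}

\begin{proof}
If $\gamma,\eta\in\Emb_\delta(X,L_2)$, the singular values of
$\eta\gamma^{-1}:\gamma X\to\eta X$ lie between $(1+\delta)^{-2}$ and
$(1+\delta)^2$. So the isometric factor $U$ of its polar decomposition
satisfies $\nrm{U-\eta\gamma^{-1}}\le(1+\delta)^2-1$. Extend $U$ to
$T\in\Iso(L_2)$. Then $\nrm{T\gamma-\eta}\le(1+\delta)((1+\delta)^2-1)$, which
tends to $0$ with $\delta$.
\end{proof}

\section{The Fra\"iss\'e property of $L_p(0,1)$: Density and normal forms}
\label{sec:main}

\begin{theorem}[\cite{FLMT}]\label{thm:main}
Let $1\le p<\infty$, $p\neq4,6,8,\dots$. Then $L_p(0,1)$, real or complex, is
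Fra\"iss\'e.
\end{theorem}

Fix $1\le p<\infty$ and $k\ge1$. Give $\F^k$ the inner product
$\ip{x}{a}=\sum_i x_i\bar a_i$ and the euclidean norm $|\cdot|$. Let $S$ be its
unit sphere and $\sigma$ the normalized surface measure on $S$. By rotation
invariance there is $c>0$ such that
\begin{equation}\label{eq:average}
\int_S|\ip{y}{a}|^p\,d\sigma(a)=c\,|y|^p\qquad(y\in\F^k).
\end{equation}
The \emph{projective space} $P$ is obtained from $S$ by identifying $x$ with
$\theta x$ for all scalars $|\theta|=1$. It is compact for the metric
$d(x,y)=\min_{|\theta|=1}|\theta x-y|$. We write $C(P)$ for the space of real
continuous functions on $P$, and regard them as functions on $S$. Examples are
\[
h_a(x):=|\ip{x}{a}|^p\qquad(a\in\F^k).
\]

We view a tuple $F=(f_1,\dots,f_k)\in L_p^k$ as a function into $\F^k$, with
norm $\nrm{F}=(\int|F|^p\,d\lambda)^{1/p}$. Thus
$\ip{F}{a}=\sum_i\bar a_if_i\in L_p$ and $\nrm{\ip{F}{a}}_p\le|a|\,\nrm F$. By
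\eqref{eq:average} we have $c\nrm{F}^p=\int_S\nrm{\ip{F}{a}}_p^p\,d\sigma(a)$,
so every $T\in\Iso(L_p)$, acting on each coordinate, preserves the norm of
$L_p^k$. Therefore
\[
\rho(F,G):=\inf\{\nrm{TF-G}:T\in\Iso(L_p)\}
\]
is a pseudometric on $L_p^k$, and $\rho(F,G)\le\nrm{F-G}$. Finally, each $F$
defines a positive linear functional on $C(P)$,
\[
m_F(\varphi):=\int_{\{F\ne0\}}\varphi(F/|F|)\,|F|^p\,d\lambda,
\]
which satisfies
\begin{equation}\label{eq:mass}
|m_F(\varphi)|\le\nrm{\varphi}_\infty\nrm{F}^p
\qquad\text{and}\qquad
m_F(h_a)=\nrm{\ip{F}{a}}_p^p.
\end{equation}
We can now state the two facts described in the introduction.

\begin{proposition}[Density]\label{prop:density}
If $p\notin2\N$, then the real linear span of $\{h_a:a\in S\}$ is dense in
$C(P)$.
\end{proposition}

\begin{proposition}[Finitely many masses suffice]\label{prop:normal}
For every $\xi>0$ there are $\varphi_1,\dots,\varphi_N\in C(P)$ such that, for
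all $F,G\in L_p^k$,
\[
\rho(F,G)\le\xi\,(\nrm F+\nrm G)
+\Big(\sum_{j=1}^N|m_F(\varphi_j)-m_G(\varphi_j)|\Big)^{1/p}.
\]
\end{proposition}

\subsection{The proof of Theorem \ref{thm:main}}\label{sec:proof}

By Example \ref{ex:hilbert} we may assume that $p\notin2\N$. Given $k$ and
$\eps>0$, put $\xi:=\eps/(16k^{3/2})$ and take $\varphi_1,\dots,\varphi_N$ from
Proposition \ref{prop:normal}. By Proposition \ref{prop:density} there are
finite sums $\psi_j=\sum_l c_{jl}h_{a_{jl}}$, with $a_{jl}\in S$, such that
$\nrm{\varphi_j-\psi_j}_\infty\le\xi^p/N$. Put $C:=\sum_{j,l}|c_{jl}|$, and
choose $0<\delta\le1$ so small that
\[
\omega:=k^{p/2}\big((1+\delta)^p-(1+\delta)^{-p}\big)
\qquad\text{satisfies}\qquad
(C\omega)^{1/p}<\frac{\eps}{2\sqrt k}.
\]
This $\delta$ depends only on $\F$, $p$, $k$ and $\eps$.

Let $\dim X=k$ and $\gamma,\eta\in\Emb_\delta(X,L_p)$. Take an Auerbach basis
$(b_i)_{i=1}^k$ of $X$, that is, a basis of unit vectors whose coordinate
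functionals have norm one. Then $x_a:=\sum_i\bar a_ib_i$ satisfies
\[
|a|/\sqrt k\le\nrm{x_a}\le\sqrt k\,|a|\qquad(a\in\F^k).
\]
Set $F:=(\gamma b_i)_i$ and $G:=(\eta b_i)_i$. We have $\nrm F,\nrm G\le2k$,
$\ip{F}{a}=\gamma x_a$ and $\ip{G}{a}=\eta x_a$. By \eqref{eq:mass}, for every
$a\in S$,
\[
|m_F(h_a)-m_G(h_a)|
=\big|\,\nrm{\gamma x_a}_p^p-\nrm{\eta x_a}_p^p\,\big|\le\omega.
\]
Replacing each $\varphi_j$ by $\psi_j$ and using \eqref{eq:mass} again, we get
\[
\sum_{j=1}^N|m_F(\varphi_j)-m_G(\varphi_j)|
\le\xi^p(\nrm F^p+\nrm G^p)+C\omega.
\]
Proposition \ref{prop:normal} now gives
\[
\rho(F,G)\le2\xi(\nrm F+\nrm G)+(C\omega)^{1/p}
\le8k\xi+(C\omega)^{1/p}<\eps/\sqrt k.
\]
Choose $T\in\Iso(L_p)$ with $\nrm{TF-G}<\eps/\sqrt k$. For every $a\in\F^k$,
\[
\nrm{(T\gamma-\eta)x_a}_p=\nrm{\ip{TF-G}{a}}_p
\le\sqrt k\,\nrm{TF-G}\,\nrm{x_a}.
\]
Hence $\nrm{T\gamma-\eta}<\eps$. \qed

\subsection{Density on projective space}\label{sec:density}

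\begin{proof}[Proof of Proposition \ref{prop:density}]
Let $V\subseteq C(P)$ be the closure of the span. By homogeneity, $h_a\in V$
for all $a\in\F^k$. If $B$ is a $k\times k$ matrix, then \eqref{eq:average}
gives
\[
|Bx|^p=c^{-1}\int_S h_{B^*a}(x)\,d\sigma(a).
\]
The map $a\mapsto h_{B^*a}$ is continuous from $S$ into $V$, so the function
$x\mapsto|Bx|^p$ belongs to $V$.

Let $A$ be a self-adjoint matrix and put $q_A(x):=\ip{Ax}{x}$. For real $t$
with $|t|\,\nrm A<1$, the matrix $B=(\mathrm{Id}+tA)^{1/2}$ satisfies
$|Bx|^2=1+tq_A(x)$ on $S$. Consequently
\[
(1+tq_A)^{p/2}=\sum_{n=0}^\infty\binom{p/2}{n}t^nq_A^n\in V,
\]
where the series converges in $C(P)$. Since $V$ is closed, it contains all the
derivatives of this curve at $t=0$. Since $p/2$ is not an integer, no
coefficient $\binom{p/2}{n}$ vanishes. Thus $q_A^n\in V$ for every $n\ge0$, and
so $\exp(q_A)\in V$.

The functions $\exp(q_A)$ span a unital algebra, because
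$q_A+q_{A'}=q_{A+A'}$. They separate the points of $P$: if $A$ is the
orthogonal projection onto $\F x$, then $q_A(x)=1>q_A(y)$ for every
$y\in S\setminus\F x$. By the Stone--Weierstrass theorem, $V=C(P)$.
\end{proof}

\begin{remark}
This is the only place where $p\notin2\N$ is needed. It also shows where
equimeasurability has gone. Let $F=(1,f)$ and $G=(1,g)$, with
$f,g\in L_p^{k-1}$, satisfy $\nrm{\ip{F}{a}}_p=\nrm{\ip{G}{a}}_p$ for all $a$.
Then $m_F=m_G$ by density. For a bounded continuous real function $\psi$ on
$\F^{k-1}$, test this on $\varphi(x_1,x')=|x_1|^p\psi(x'/x_1)$, extended by $0$
where $x_1=0$. The result is $\int\psi(f)\,d\lambda=\int\psi(g)\,d\lambda$,
which is the conclusion of Plotkin and Rudin.
\end{remark}

\subsection{Normal forms}\label{sec:normal}

All intervals below have positive length, and their endpoints are ignored. For
an interval $I\subseteq(0,1)$, let $e_I:=\lambda(I)^{-1/p}\mathbf 1_I$, a unit
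vector of $L_p$.

\begin{proof}[Proof of Proposition \ref{prop:normal}]
Choose $u_1,\dots,u_N\in S$ such that the open balls of radius $\xi$ around
them cover $P$, and put
\[
\varphi_j(x):=\frac{(\xi-d(x,u_j))_+}{\sum_{l}(\xi-d(x,u_l))_+}.
\]
Then $\varphi_j\ge0$, $\sum_j\varphi_j=1$, and $\varphi_j(x)>0$ exactly when
$d(x,u_j)<\xi$. Fix a partition of $(0,1)$ into intervals $I_1,\dots,I_N$. The
\emph{normal form} of $F\in L_p^k$ is
\[
F^\sharp:=\sum_{j=1}^N m_F(\varphi_j)^{1/p}\,u_j\,e_{I_j}.
\]
Since $|s^{1/p}-t^{1/p}|^p\le|s-t|$ for $s,t\ge0$, we have
$\nrm{F^\sharp-G^\sharp}^p\le\sum_j|m_F(\varphi_j)-m_G(\varphi_j)|$. By the
triangle inequality for $\rho$, it remains to prove the following.

\begin{claim}
$\rho(F,F^\sharp)\le\xi\nrm F$ for every $F\in L_p^k$.
\end{claim}

\noindent\emph{Proof of Claim.}
Each map $F\mapsto m_F(\varphi_j)$ is continuous. This follows from dominated
convergence, since a convergent sequence in $L_p^k$ has a subsequence that
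converges almost everywhere and is dominated in $L_p$. So both sides of the
claim are continuous in $F$, and it suffices to treat a dense set of tuples. We
may thus assume that $F$ is a step function that never vanishes and, after
changing it on $N$ very short intervals, that it takes each value $u_j$ on some
interval. Write
\[
F=\sum_i r_i^{1/p}\,x_i\,e_{J_i},
\]
where $(J_i)_i$ is a finite partition of $(0,1)$ into intervals, $r_i>0$ and
$x_i\in S$. Put $r_{ij}:=r_i\varphi_j(x_i)$. Then
\[
\sum_j r_{ij}=r_i,\qquad
\sum_i r_{ij}=m_F(\varphi_j)>0,\qquad
\sum_{i,j}r_{ij}=\nrm F^p,
\]
where the strict inequality holds because $u_j$ occurs among the $x_i$.

From now on we keep only the pairs $(i,j)$ with $r_{ij}>0$. For each of them
$d(x_i,u_j)<\xi$, so there is a scalar $\theta_{ij}$ of modulus one with
$|\theta_{ij}x_i-u_j|<\xi$. Cut each $J_i$ into intervals $J_{ij}$, and each
$I_j$ into intervals $I_{ij}$, of lengths
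\[
\lambda(J_{ij})=\frac{r_{ij}}{r_i}\,\lambda(J_i),\qquad
\lambda(I_{ij})=\frac{r_{ij}}{m_F(\varphi_j)}\,\lambda(I_j).
\]
Both $(J_{ij})$ and $(I_{ij})$ are partitions of $(0,1)$, and
\[
F=\sum_{i,j}r_{ij}^{1/p}\,x_i\,e_{J_{ij}},\qquad
F^\sharp=\sum_{i,j}r_{ij}^{1/p}\,u_j\,e_{I_{ij}}.
\]
Let $\tau_{ij}:I_{ij}\to J_{ij}$ be the increasing affine bijection, and define
\[
(Tf)(t):=\theta_{ij}
\Big(\frac{\lambda(J_{ij})}{\lambda(I_{ij})}\Big)^{1/p}f(\tau_{ij}(t))
\qquad(t\in I_{ij}).
\]
Then $T$ maps each $L_p(J_{ij})$ isometrically onto $L_p(I_{ij})$, so
$T\in\Iso(L_p)$. Moreover $Te_{J_{ij}}=\theta_{ij}e_{I_{ij}}$, and therefore
\[
\nrm{TF-F^\sharp}^p=\sum_{i,j}r_{ij}\,|\theta_{ij}x_i-u_j|^p\le\xi^p\nrm F^p.
\]
This proves the claim, and with it the proposition.
\end{proof}

\begin{thebibliography}{PelRos}

\bibitem[dlS]{dlS} M. de la Salle, \emph{A duality operators/Banach spaces},
arXiv:2101.07666.

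\bibitem[FLMT]{FLMT} V. Ferenczi, J. Lopez-Abad, B. Mbombo and S. Todorcevic,
\emph{Amalgamation and Ramsey properties of $L_p$ spaces}, Adv. Math. 369
(2020), 107190; arXiv:1903.05504.

\bibitem[FeRi]{FeRi} V. Ferenczi and M. A. Rinc\'on-Villamizar, \emph{Almost
Fra\"iss\'e Banach spaces}, arXiv:2309.00185.

\bibitem[Fo]{Fo} F. Forelli, \emph{The isometries of $H^p$}, Canad. J. Math. 16
(1964), 721--728.

\bibitem[Har]{Har} C. D. Hardin, \emph{Isometries on subspaces of $L^p$},
Indiana Univ. Math. J. 30 (1981), 449--465.

\bibitem[Lu]{Lu} W. Lusky, \emph{Some consequences of Rudin's paper
``$L_p$-isometries and equimeasurability''}, Indiana Univ. Math. J. 27 (1978),
859--866.

\bibitem[MaZy]{MaZy} J. Marcinkiewicz and A. Zygmund, \emph{Quelques
in\'egalit\'es pour les op\'erations lin\'eaires}, Fund. Math. 32 (1939),
115--121.

\bibitem[Ne]{Ne} A. Neyman, \emph{Representation of $L_p$-norms and isometric
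embedding in $L_p$-spaces}, Israel J. Math. 48 (1984), 129--138.

\bibitem[PelRol]{PelRol} A. Pe\l czy\'nski and S. Rolewicz, \emph{Best norms
with respect to isometry groups in normed linear spaces}, Short communications,
International Congress of Mathematicians, Stockholm (1962), 104.

\bibitem[PelRos]{PelRos} A. Pe\l czy\'nski and H. P. Rosenthal,
\emph{Localization techniques in $L^p$ spaces}, Studia Math. 52 (1975),
263--289.

\bibitem[Plo]{Plo} A. I. Plotkin, \emph{An algebra that is generated by
translation operators, and $L^p$-norms} (Russian), Functional Analysis, No. 6,
Ul'yanovsk (1976), 112--121.

\bibitem[Ru]{Ru} W. Rudin, \emph{$L^p$-isometries and equimeasurability},
Indiana Univ. Math. J. 25 (1976), 215--228.

\bibitem[XiZh]{XiZh} R. Xie and X. Zhao, \emph{Computable presentations of
separable Lebesgue spaces}, arXiv:2610.30565.

\end{thebibliography}
\end{document}
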